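\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\begin{frontmatter}
\title{Energy analysis and convergence of the multilayer shallow water equations with mass exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that the multilayer shallow water equations with mass exchange and centred interface velocities converge to the free-surface hydrostatic equations as the layers are refined. The results hold in one and two horizontal dimensions for analytic data, with no restriction on the shape of the velocity profile. Without viscosity, the error with $N$ equal layers is $O(N^{-2})$. With vertical viscosity and slip friction, analyticity is needed only in the horizontal variables. The error is then of first order, and near a flat lake at rest the estimate holds for all time. The proofs rest on estimates of the exchange and friction terms that do not depend on the number of layers. Finally, examples show that the second-order rate is sharp and that the system fails to be hyperbolic for every $N\geq4$.
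\end{abstract}
\end{frontmatter}

\section{Introduction}

The shallow water equations replace the horizontal velocity of a free-surface flow by its depth average, so they cannot represent vertical shear. Two hierarchies of models restore this information. The shallow water moment equations (SWME) \cite{KT} expand the velocity in Legendre polynomials. The multilayer system of Audusse, Bristeau, Perthame and Sainte-Marie \cite{ABPS} divides the water column into $N$ layers of prescribed relative thickness, assigns one velocity to each, and lets mass cross the interfaces. It was developed further in \cite{FKC,BGDS}, underlies three-dimensional solvers such as \cite{Allgeyer}, and is combined with the moment approach in \cite{Garres}. Many layers are used because the solution is expected to approach that of the hydrostatic Euler or Navier--Stokes equations as $N\to\infty$.

To our knowledge, this convergence has not been proved. The derivations in \cite{ABPS,FKC,BGDS} provide formal consistency and an energy balance. The rigorous results concern a fixed number of layers, for instance hyperbolicity and the Riemann problem for two layers \cite{ABPS,AAGP} and stability of weak solutions with horizontal viscosity \cite{DHP}. The closest convergence theorem is due to Adim \cite{Adim}. It treats a different model, with immiscible layers of distinct densities and a regularizing thickness diffusivity. Another discretization without exchange is studied spectrally in \cite{DEGGS}.

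There are two obstacles. First, the hydrostatic equations are ill-posed in Sobolev spaces \cite{Renardy}, and general existence results require analytic data \cite{KTVZ,IKZ,PZZ}. Second, the exchange terms contain a vertical difference quotient. A direct application of the Cauchy--Kovalevskaya theorem therefore gives a lifespan that shrinks to zero as $N$ grows.

A related work is the entropy analysis of the SWME by Careaga, Ersing, Koellermeier and Winters \cite{CEKW}. They show that the two tensors coupling the moments are linked by an integration by parts identity, which leads to an energy equation, and that slip friction dissipates this energy. They also use the product rule for jumps and averages to carry the cancellation over to a horizontal discretization. Their identity has a discrete counterpart in the vertical direction, which we use in one step of Lemma~\ref{lem:tensor}.

Our first goal is convergence without viscosity. We rewrite the multilayer system as a moment system whose tensors satisfy the identity of \cite{CEKW}, and prove bounds that are uniform in $N$. Our second goal is convergence with viscosity, including for all time near rest. Here we add exponential Fourier weights to the energy. We let the radius of analyticity decrease at a rate set by the solution, an idea of Chemin \cite{Chemin} that was used for the hydrostatic equations in a fixed strip in \cite{PZZ}.

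Section~\ref{sec:energy} introduces the models and their energy structure. The inviscid and viscous convergence theorems are proved in Sections~\ref{sec:inviscid} and~\ref{sec:viscous}. Section~\ref{sec:examples} contains examples on the sharpness of the results, and Section~\ref{sec:conclusions} summarizes them together with their limitations.

\section{Energy analysis for the multilayer system}\label{sec:energy}

Let $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with $d\in\{1,2\}$. We denote the bottom by $b(x)$, the depth by $h(t,x)>0$, and the scaled vertical coordinate by $\zeta=(z-b)/h\in[0,1]$. The horizontal velocity $u(t,x,\zeta)\in\mathbb R^d$ has mean $u_m=\int_0^1u\dd\zeta$. The free-surface hydrostatic equations are
\begin{subequations}\label{eq:ref}
\begin{align}
&\partial_th+\nabla\cdot(hu_m)=0,\label{eq:mass}\\
&\partial_tu+u\cdot\nabla u+h^{-1}\omega\,\partial_\zeta u+g\nabla(h+b)=\nu h^{-2}\partial_\zeta^2u,\\
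&\omega=-\nabla\cdot\Big(h\int_0^\zeta(u-u_m)\dd\zeta'\Big).\label{eq:omega}
\end{align}
\end{subequations}
If $\nu>0$, we impose $\nu\partial_\zeta u=\kappa hu$ at $\zeta=0$ and $\partial_\zeta u=0$ at $\zeta=1$, where $\kappa\ge0$ is the friction coefficient. The inviscid case is $\nu=\kappa=0$.

Let $0=\zeta_0<\dots<\zeta_N=1$, $\ell_\alpha=\zeta_\alpha-\zeta_{\alpha-1}$ and $\ell=\max_\alpha\ell_\alpha$. A \emph{layer function} takes a constant value $u_\alpha$ on each interval $(\zeta_{\alpha-1},\zeta_\alpha)$. We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(0,1)$ and $\Pi$ for the orthogonal projection onto layer functions. At the interfaces $\alpha=1,\dots,N-1$ we set
\[
\jump{u}_\alpha=u_{\alpha+1}-u_\alpha,\qquad \avg{u}_\alpha=\tfrac12(u_\alpha+u_{\alpha+1}),\qquad d_\alpha=\tfrac12(\ell_\alpha+\ell_{\alpha+1}).
\]
The multilayer system with centred interface velocities \cite{ABPS,FKC} consists of \eqref{eq:mass} and
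\begin{equation}\label{eq:ml}
\ell_\alpha\big(\partial_t(hu_\alpha)+\nabla\cdot(hu_\alpha\otimes u_\alpha)+gh\nabla(h+b)\big)+\omega_\alpha\avg{u}_\alpha-\omega_{\alpha-1}\avg{u}_{\alpha-1}=S_\alpha-S_{\alpha-1}
\end{equation}
for $\alpha=1,\dots,N$. The mass exchange $\omega_\alpha$ is the value of \eqref{eq:omega} at $\zeta_\alpha$, so $\omega_0=\omega_N=0$. The stresses are $S_0=\kappa u_1$, $S_N=0$ and otherwise $S_\alpha=\nu\jump{u}_\alpha/(hd_\alpha)$. We always solve \eqref{eq:ref} with data $(h_0,u_0)$ and the multilayer system with data $(h_0,\Pi u_0)$.

The mass balance of a single layer is
\begin{equation}\label{eq:layermass}
\partial_th+\nabla\cdot(hu_\alpha)+(D\omega)_\alpha=0,\qquad (D\omega)_\alpha:=(\omega_\alpha-\omega_{\alpha-1})/\ell_\alpha .
\end{equation}
Subtracting $\ell_\alpha u_\alpha$ times \eqref{eq:layermass} from \eqref{eq:ml} gives
\begin{equation}\label{eq:vel}
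\partial_tu+\cN(h,u)+g\nabla(h+b)+\cA(h)u=0,
\end{equation}
where $\cN(h,u)=u\cdot\nabla u+h^{-1}\cT(\omega,u)$ and $\cA(h)=\nu h^{-2}\cK+\kappa h^{-1}\cB$. These operators are defined on layer functions by
\[
\ip{\cT(\omega,u)}{v}=\sum_{\alpha=1}^{N-1}\omega_\alpha\jump{u}_\alpha\avg{v}_\alpha,\qquad
\ip{\cK u}{v}=\sum_{\alpha=1}^{N-1}\frac{\jump{u}_\alpha\jump{v}_\alpha}{d_\alpha},\qquad \ip{\cB u}{v}=u_1v_1 .
\]
The weak form of \eqref{eq:ref} is also \eqref{eq:vel}, with $\cT(\omega,u)=\omega\partial_\zeta u$, $\ip{\cK u}{v}=\ip{\partial_\zeta u}{\partial_\zeta v}$ and $\ip{\cB u}{v}=u(0)v(0)$.

The next lemma recovers the known energy balance by the argument of \cite{CEKW}.

\begin{lemma}\label{lem:skew}
If $\omega_0=\omega_N=0$, then all layer functions $u,v$ satisfy
\begin{equation}\label{eq:skew}
\ip{\cT(\omega,u)}{v}+\ip{\cT(\omega,v)}{u}+\ip{(D\omega)u}{v}=0.
\end{equation}
Consequently, smooth solutions of the multilayer system satisfy
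\[
\partial_t\Big(\tfrac h2\ip uu+\tfrac g2h^2+ghb\Big)+\nabla\cdot\Big(\tfrac h2\ip{u}{|u|^2}+gh(h+b)u_m\Big)=-\tfrac{\nu}{h}\ip{\cK u}{u}-\kappa|u_1|^2 .
\]
\end{lemma}
\begin{proof}
Since $\jump u\avg v+\avg u\jump v=\jump{uv}$, the first two terms of \eqref{eq:skew} add up to $\sum_\alpha\omega_\alpha\jump{uv}_\alpha$. Summation by parts gives \eqref{eq:skew}. Now test \eqref{eq:vel} with $hu$. By \eqref{eq:layermass}, writing the transport terms in conservative form leaves the remainder $\frac12\ip{D\omega}{|u|^2}$, which cancels $\ip{\cT(\omega,u)}{u}$. The potential energy is obtained from \eqref{eq:mass}.
\end{proof}

Throughout, $c$ and $C$ denote positive constants that do not depend on the number of layers.

\section{Convergence for the inviscid system}\label{sec:inviscid}

In this section $\nu=\kappa=0$ and $\ell_\alpha=\ell=1/N$.

\subsection{Moment formulation}

Let $\cP_n$ be the space of layer functions obtained by evaluating a polynomial of degree at most $n$ at the layer midpoints. Let $p_0=1,p_1,\dots,p_{N-1}$ be orthonormal with $p_n\in\cP_n$. These are the classical discrete Legendre, or Gram, polynomials \cite{NSU}. For $j\ge1$ put $\Phi_j(\zeta)=\int_0^\zeta p_j$, so that
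\[
\omega=-\sum_{j\ge1}\nabla\cdot\big(h\ip{u}{p_j}\big)\Phi_j .
\]
In this basis the multilayer system is a moment system with tensors
\[
A_{ijk}=\ip{p_ip_j}{p_k},\qquad B_{ijk}=\ip{\cT(\Phi_j,p_i)}{p_k}.
\]
We include \eqref{eq:ref} as the case $N=\infty$, in which $p_n=\phi_n$ are the normalized Legendre polynomials on $[0,1]$. Up to normalization, $A$ and $B$ are then the tensors of \cite{CEKW}.

\begin{lemma}\label{lem:tensor}
For every $N\le\infty$ we have
\begin{equation}\label{eq:AB}
B_{ijk}+B_{kji}+A_{ijk}=0 .
\end{equation}
Both $A_{ijk}$ and $B_{ijk}$ vanish unless $|i-j|\le k\le i+j$. Moreover, $\max|p_n|\le\pi(1+n)^2$, and with $m=\min(i,j)$,
\begin{equation}\label{eq:rows}
\sum_k|A_{ijk}|\le C(1+m)^3,\qquad \sum_k|B_{ijk}|\le C(1+i)(1+m)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $N<\infty$. Identity \eqref{eq:AB} is \eqref{eq:skew} with $\omega=\Phi_j$. The tensor $A$ is symmetric and $p_ip_j\in\cP_{i+j}$, which gives its support.

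At the points $\zeta_0,\dots,\zeta_N$, the function $\Phi_j$ agrees with a polynomial of degree at most $j+1$ that vanishes at $0$ and $1$. The value of $\cT(\Phi_j,p_i)$ in a layer is the mean of $\Phi_j\jump{p_i}/\ell$ over its two ends. This includes the outer layers, because $\Phi_j(0)=\Phi_j(1)=0$. Hence $\cT(\Phi_j,p_i)\in\cP_{i+j}$, and $B_{ijk}=0$ for $k>i+j$. By \eqref{eq:AB}, also $B_{ijk}=0$ for $i>j+k$. Finally, $\jump{p_i}\avg{p_k}$ is a polynomial in $\zeta_\alpha$ of degree less than $i+k$, so it equals $\jump{y}$ for some $y\in\cP_{i+k}$. Summation by parts gives $B_{ijk}=-\ip{p_j}{y}$, which vanishes for $j>i+k$.

To obtain the bounds, let $\theta_\alpha=\zeta_\alpha(1-\zeta_\alpha)$ and
\[
(Lv)_\alpha=-\ell^{-2}\big(\theta_\alpha\jump v_\alpha-\theta_{\alpha-1}\jump v_{\alpha-1}\big).
\]
The operator $L$ is symmetric. Since $\theta_0=\theta_N=0$, it maps $\cP_n$ into itself and multiplies the leading coefficient by $n(n+1)$. Thus $Lp_n=n(n+1)p_n$. Testing this equation with $p_n$, and summing it over the first $\alpha$ layers, we find
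\begin{equation}\label{eq:bern}
\sum_\alpha\ell\,\theta_\alpha\big|\jump{p_n}_\alpha/\ell\big|^2=n(n+1),\qquad \theta_\alpha\jump{p_n}_\alpha/\ell=-n(n+1)\Phi_n(\zeta_\alpha).
\end{equation}
For $n\ge1$ we have $\Phi_n(\zeta_\alpha)=\ip{p_n}{\mathbf 1_{(0,\zeta_\alpha)}-\zeta_\alpha}$, and so $|\Phi_n(\zeta_\alpha)|\le\theta_\alpha^{1/2}$. The first relation in \eqref{eq:bern} now gives $\|\cT(\Phi_j,p_i)\|_{L^2}\le1+i$. As $p_n$ has mean zero, the second gives
\[
\max|p_n|\le\sum_\alpha|\jump{p_n}_\alpha|\le n(n+1)\sum_{\alpha=1}^{N-1}\ell\,\theta_\alpha^{-1/2}\le\pi n(n+1).
\]
In particular, $\|p_ip_j\|_{L^2}\le\pi(1+m)^2$. Each sum in \eqref{eq:rows} has at most $2m+1$ nonzero terms, so \eqref{eq:rows} follows from the Cauchy--Schwarz inequality. For $N=\infty$ the same proof applies, with $L=-\partial_\zeta\,\zeta(1-\zeta)\,\partial_\zeta$ and integrals in place of sums.
\end{proof}

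\subsection{Stability, consistency and convergence}

For $v=\sum_{\xi,n}\hat v(\xi,n)e^{\mathrm i\xi\cdot x}p_n$ and $\sigma\ge0$, define
\[
|v|_{\sigma,s}=\sum_{\xi,n}(1+|\xi|+n)^se^{\sigma(|\xi|+n)}|\hat v(\xi,n)| .
\]
We drop $\sigma$ when it is fixed. Write the inviscid system as $\partial_tZ=F_N(Z)$ with $Z=(h,u)$. Let $h_0>0$, $b$ and $u_0$ be real analytic, the last on $\mathbb T^d\times[0,1]$. Their Fourier--Legendre coefficients decay exponentially. We can therefore fix $\sigma_0>0$ such that $h_0$, $1/h_0$, $b$ and $u_0$ have finite norms $|\cdot|_{\sigma_0,s}$ for $N=\infty$ and all $s$.

\begin{lemma}\label{lem:lip}
There is $r>0$ with the following property. Let $N\le\infty$ and $0\le\sigma\le\sigma_0$. If $Z$ and $Z'$ both satisfy $|h-h_0|_4\le r$ and $|u|_4\le K$, then
\[
|F_N(Z)-F_N(Z')|_4\le C\big(|Z-Z'|_5+(|Z|_5+|Z'|_5)|Z-Z'|_4\big),
\]
where $C$ depends on $K$ but not on $N$ or $\sigma$.
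\end{lemma}
\begin{proof}
Consider two modes $(\xi_1,j)$ and $(\xi_2,i)$, and let $\rho_1=1+|\xi_1|+j$ and $\rho_2=1+|\xi_2|+i$. By Lemma~\ref{lem:tensor}, they only produce modes $(\xi_1+\xi_2,k)$ with $k\le i+j$. For these the exponential weight is submultiplicative and $1+|\xi_1+\xi_2|+k\le2\max(\rho_1,\rho_2)$. Also $1+m\le\min(\rho_1,\rho_2)$. Hence \eqref{eq:rows} gives, for $s\ge3$,
\begin{equation}\label{eq:tame}
|vv'|_s\le C_s\big(|v|_s|v'|_3+|v|_3|v'|_s\big),\qquad
\Big|\cT\Big(\sum_{j\ge1}\ip{M}{p_j}\Phi_j,v\Big)\Big|_4\le C\big(|M|_4|v|_4+|M|_3|v|_5\big).
\end{equation}
Thus $|\cdot|_4$ is an algebra norm up to a constant. For small $r$, a Neumann series around $1/h_0$ shows that $h\mapsto1/h$ is bounded and Lipschitz in this norm. We apply \eqref{eq:tame} with $M=-\nabla\cdot(hu)$, for which $|M|_s\le|hu|_{s+1}$. Expanding the difference one factor at a time yields the claim, since at most one factor in each term carries the index $5$.
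\end{proof}

In the next lemma, norms of functions of $\zeta$ refer to the Legendre basis, and norms of layer functions to the Gram basis.

\begin{lemma}\label{lem:cons1}
We have $|\Pi v|_s\le|v|_{s+1}$. If $\sigma\le\sigma_0$, $|h-h_0|_4\le r$ and $|Z|_{13}\le K$, then
\[
|\Pi F_\infty(Z)-F_N(\Pi Z)|_4\le C\ell^2 .
\]
\end{lemma}
\begin{proof}
The sum of the moduli of the Gram coefficients of $y\in\cP_n$ is at most $(n+1)^{1/2}\|y\|_{L^2}$. Since $\Pi\phi_n\in\cP_n$, the first claim follows.

The projection $\Pi$ preserves $u_m$ and the interface values of $\omega$. The defect therefore comes only from $u\cdot\nabla u$ and $h^{-1}\omega\partial_\zeta u$, through the layer functions
\[
\Pi(\phi_i\phi_j)-\Pi\phi_i\,\Pi\phi_j,\qquad \Pi(\Psi_j\phi_i')-\cT(\Psi_j,\Pi\phi_i),\qquad\text{where }\Psi_j=\int_0^\zeta\phi_j,\ j\ge1 .
\]
As in Lemma~\ref{lem:tensor}, both belong to $\cP_{i+j}$. The first is bounded by $\ell^2\|\phi_i'\|_\infty\|\phi_j'\|_\infty$. For the second, Taylor's formula gives $\jump{\Pi\phi_i}_\alpha/\ell=\phi_i'(\zeta_\alpha)+O(\ell^2\|\phi_i'''\|_\infty)$ at interior interfaces, while $\Psi_j$ vanishes at $0$ and $1$. Up to this error, $\cT(\Psi_j,\Pi\phi_i)$ is the trapezoidal approximation of $\Pi(\Psi_j\phi_i')$.

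By Markov's inequality, both defects are at most $C\ell^2(1+i+j)^7$. The moduli of their Gram coefficients thus sum to at most $C\ell^2(1+i+j)^8$. Summation over the modes, as in \eqref{eq:tame}, completes the proof.
\end{proof}

We use the following form of Nishida's theorem \cite{Nishida}. Let $X_\sigma$, $0<\sigma\le\sigma_0$, be a decreasing scale of Banach spaces whose norms increase with $\sigma$. Suppose that $\|G(0)\|_{\sigma_0}\le C$, and that
\[
\|G(y)-G(y')\|_{\sigma'}\le \frac{C}{\sigma-\sigma'}\|y-y'\|_\sigma\qquad\text{for }\sigma'<\sigma,\quad\|y\|_\sigma,\|y'\|_\sigma<r.
\]
Then $\dot y=G(y)$, $y(0)=0$, has a unique solution that is $C^1$ in $X_\sigma$ and satisfies $\|y\|_\sigma<r$ for $0\le t<a(\sigma_0-\sigma)$. The constant $a>0$ depends only on $C$, $r$ and $\sigma_0$.

\begin{theorem}\label{thm:inviscid}
Let $\nu=\kappa=0$, and let $h_0>0$, $b$ and $u_0$ be real analytic. There are $T,C>0$ such that, for every $N$, the system with $N$ equal layers has a solution $(h^N,u^N)$ on $[0,T]$ that is analytic in $x$. System \eqref{eq:ref} has an analytic solution $(h,u)$ on the same interval, and
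\[
|h^N-h|+\max_\alpha|u^N_\alpha-(\Pi u)_\alpha|\le\frac{Ct}{N^2}\qquad\text{on }[0,T]\times\mathbb T^d .
\]
The same bound holds for each horizontal derivative.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cons1}, the initial states are bounded in $|\cdot|_{\sigma_0,5}$ uniformly in $N$. We have $|v|_{\sigma',5}\le C|v|_{\sigma,4}/(\sigma-\sigma')$. Lemma~\ref{lem:lip} therefore verifies the hypotheses of Nishida's theorem for $y=Z-Z(0)$, with constants independent of $N\le\infty$. We obtain solutions $Z^N$ and $Z$ on a common interval $[0,T]$, bounded in $|\cdot|_{\sigma_0/2,4}$, whose depths lie in the ball of Lemma~\ref{lem:lip}.

For $\sigma\le\sigma_0/4$, the functions $Z^N$, $Z$ and $\Pi Z$ are bounded in $|\cdot|_{\sigma,s}$ for every $s$. By Lemmas~\ref{lem:lip} and~\ref{lem:cons1}, the error $e=Z^N-\Pi Z$ satisfies
\[
e(0)=0,\qquad|\partial_te|_{\sigma,4}\le C_1|e|_{\sigma,5}+C\ell^2 .
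\]
Take $\sigma(t)=\sigma_0/4-C_1t$, and reduce $T$ so that $\sigma(T)\ge\sigma_0/8$. Differentiating the weight contributes $-C_1(|e|_{\sigma,5}-|e|_{\sigma,4})$, and hence
\[
\frac{\mathrm d}{\mathrm dt}|e|_{\sigma(t),4}\le C_1|e|_{\sigma(t),4}+C\ell^2 .
\]
Gronwall's lemma gives $|e|_{\sigma_0/8,4}\le Ct\ell^2$. The pointwise bounds follow from $\max|p_n|\le\pi(1+n)^2$.
\end{proof}

\section{Convergence for the viscous system}\label{sec:viscous}

Now let $\nu>0$. The layers may be unequal, provided that $q^{-1}\le\ell_{\alpha+1}/\ell_\alpha\le q$ for a fixed $q$. We assume that $h_0>0$ and $b$ are real analytic, and that for some $\tau_0>0$ the Fourier coefficients in $x$ satisfy
\begin{equation}\label{eq:data}
\varepsilon_{\rm in}:=\sum_{\xi}e^{\tau_0|\xi|}\Big(\big|\widehat{h_0-\bar h}(\xi)\big|+\|\hat u_0(\xi)\|_{H^1(0,1)}\Big)<\infty,
\end{equation}
where $\bar h$ is the mean of $h_0$. We treat two cases together.
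\begin{itemize}
\item[(L)] The data are arbitrary. We put $h_*=h_0$ and $\varepsilon=1$.
\item[(G)] The bottom is flat, $\kappa>0$, and $\varepsilon_{\rm in}$ is small. We put $h_*=\bar h$ and $\varepsilon=\varepsilon_{\rm in}$.
\end{itemize}

\subsection{Weighted energy estimates}

The estimates below hold for two choices of vertical space. One is the space of layer functions. The other is the space of polynomials of degree at most $n$, with \eqref{eq:vel} tested against the same space. The second choice gives the SWME with slip friction, which we use to construct the solution of \eqref{eq:ref}.

Let $|v|_H=\|v\|_{L^2(0,1)}$ and $|v|_V^2=|v|_H^2+\ip{\cK v}{v}$, and let $|\cdot|_{V'}$ be the dual norm. For both choices, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vert}
\|v\|_\infty\le2|v|_V,\qquad |v|_V^2\le3\ip{(\cK+\cB)v}{v},\qquad |\cT(\omega,v)|_H\le C\|\omega\|_\infty|v|_V .
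\end{equation}
The last bound uses $d_{\alpha-1},d_\alpha\le q\ell_\alpha$. In addition, \eqref{eq:omega} implies $\|\hat\omega(\xi)\|_\infty\le|\xi|\,|\widehat{hu}(\xi)|_H$.

For $0\le\tau\le\tau_1\le\tau_0/2$, we introduce the submultiplicative weight $w(\xi)=(1+\tau_1|\xi|)^2e^{\tau|\xi|}$ and the norms
\[
\|v\|_r^2=\sum_\xi(1+|\xi|)^{2r}w^2|\hat v|_H^2,\qquad \|v\|_V^2=\sum_\xi w^2|\hat v|_V^2,\qquad \|v\|_{V'}^2=\sum_\xi w^2|\hat v|_{V'}^2 .
\]
We write $(\cdot,\cdot)$ for the real inner product of $\|\cdot\|_0$. Since $H^s(\mathbb T^d)$ is an algebra for $s\ge3/2$, the usual convolution estimates give, uniformly in $\tau$,
\begin{equation}\label{eq:prod}
\|fv\|_r\le C\|f\|_r\|v\|_r\quad\big(r=-\tfrac12,0\big),\qquad \|fv\|_{1/2}\le C\big(\|f\|_0\|v\|_{1/2}+\|f\|_{1/2}\|v\|_0\big).
\end{equation}
The same estimates hold for any bounded bilinear map in the vertical variable, with the corresponding vertical norms.

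\begin{lemma}\label{lem:coercive}
If $\tau_1$ and then $\delta>0$ are chosen small enough, the following holds on the set $\|h-h_*\|_0\le\delta$. We have $h\ge c$, the maps $h\mapsto h^{-1},h^{-2}$ are bounded and Lipschitz in $\|\cdot\|_0$, and $\operatorname{Re}h^{-2}\ge c$ for $|\operatorname{Im}x|\le\tau$. Moreover,
\[
(\cA(h)v,v)\ge c\|v\|_V^2-C\|v\|_0^2,
\]
and the last term can be omitted if $\kappa>0$.
\end{lemma}
\begin{proof}
Let $a$ be $h^{-1}$ or $h^{-2}$, and let $a_*$ be its value for $h=h_*$. Choose $\tau_1$ so small that
\[
\sum_\xi|\hat a_*(\xi)|\,(w(\xi)-1)\le\tfrac14\min a_*\qquad\text{for }\tau=\tau_1.
\]
This is possible by dominated convergence. Since $|w(\xi)/w(\xi')-1|\le w(\xi-\xi')-1$, Young's inequality bounds the commutator of $a_*$ with the weight. It follows that $(a_*f,f)\ge\frac34\min a_*\|f\|_0^2$ for any $f$ with values in a Hilbert space. The same sum bounds $|a_*(x)-a_*(\operatorname{Re}x)|$ for $|\operatorname{Im}x|\le\tau$.

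A Neumann series gives the Lipschitz property and $\|a-a_*\|_0\le C\delta$. For small $\delta$, this proves the pointwise claims and $(af,f)\ge\frac12\min a_*\|f\|_0^2$. We apply the last inequality to the vertical derivative, or difference quotient, of $v$ and to its bottom value. The second inequality in \eqref{eq:vert} completes the proof.
\end{proof}

We fix $\tau_1$ and $\delta$ from now on. Let $(h,u)$ solve \eqref{eq:mass} and \eqref{eq:vel}. Let $(\tilde h,\tilde u)$ solve \eqref{eq:mass} and satisfy \eqref{eq:vel} with right-hand side $R$. The difference $e=(\eta,v)=(h-\tilde h,u-\tilde u)$ obeys
\begin{equation}\label{eq:diff}
\partial_t\eta+\nabla\cdot(hv_m+\eta\tilde u_m)=0,\qquad \partial_tv+g\nabla\eta+\cA(h)v=-G_1-G_2-R,
\end{equation}
with $G_1=\cN(h,u)-\cN(\tilde h,\tilde u)$ and $G_2=(\cA(h)-\cA(\tilde h))\tilde u$.

\begin{lemma}\label{lem:energy}
Let $\tau=\tau(t)\in[0,\tau_1]$, and assume that
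\[
\|h-h_*\|_0,\ \|\tilde h-h_*\|_0\le\delta,\qquad\|v\|_0\le K,\qquad\|\tilde h-h_*\|_{1/2}+\|\tilde u\|_{1/2}+\|\tilde u\|_V\le\mu(t)\le K .
\]
\begin{itemize}
\item[(a)] For each $\beta\ge1$ there is $\Lambda$ such that, if $-\dot\tau=\Lambda(1+\|v\|_V)$, then $\cE=\|v\|_0^2+\beta\|\eta\|_0^2$ satisfies
\[
\dot\cE+c\|v\|_V^2\le C(1+\|v\|_V)\cE+C\|R\|_{V'}^2 .
\]
\item[(b)] Suppose that $\kappa>0$, $h_*=\bar h$, $K=1$, and that $\eta$ has mean zero. There are $\Lambda,\varepsilon_0>0$ and a quadratic form $\cE$ equivalent to $\|e\|_0^2$ such that, if $\mu+\|e\|_0\le\varepsilon_0$ and $-\dot\tau=\Lambda(\mu+\|v\|_V+\|\eta\|_0)$, then
\[
\dot\cE+c\big(\|v\|_V^2+\|\eta\|_0^2\big)\le C\|R\|_{V'}^2 .
\]
\end{itemize}
No constant depends on the vertical space. Both statements also hold when $e$ is a trigonometric polynomial and \eqref{eq:diff} is projected onto its modes.
\end{lemma}
\begin{proof}
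By \eqref{eq:prod}, we have $\|hu-\tilde h\tilde u\|_{1/2}\le C\|e\|_{1/2}$ and $\|\tilde h\tilde u\|_{1/2}\le C\mu$. We expand
\[
G_1=u\cdot\nabla v+v\cdot\nabla\tilde u+h^{-1}\cT(\omega-\tilde\omega,u)+h^{-1}\cT(\tilde\omega,v)+(h^{-1}-\tilde h^{-1})\cT(\tilde\omega,\tilde u).
\]
Using \eqref{eq:vert}, \eqref{eq:prod} and $\|u\|_V\le\mu+\|v\|_V$, we obtain
\begin{equation}\label{eq:G}
\|G_1\|_{-1/2}\le C(\mu+\|v\|_V)\|e\|_{1/2}+C\mu\|v\|_V,\qquad\|G_2\|_{V'}\le C\mu\|\eta\|_0 .
\end{equation}
Hence, for any $c'>0$,
\begin{equation}\label{eq:Gv}
|(G_1+G_2+R,v)|\le c'\|v\|_V^2+C(\mu+\|v\|_V)\|e\|_{1/2}^2+C\|R\|_{V'}^2 .
\end{equation}

(a) Test \eqref{eq:diff} with $(\beta\eta,v)$. The flux in the first equation and the term $g\nabla\eta$ contribute at most $C\|e\|_{1/2}^2$. Since $\partial_tw=\dot\tau|\xi|w$, Lemma~\ref{lem:coercive} and \eqref{eq:Gv} give
\[
\dot\cE+2|\dot\tau|\big(\|e\|_{1/2}^2-\|e\|_0^2\big)+c\|v\|_V^2\le C(1+\|v\|_V)\|e\|_{1/2}^2+C\|R\|_{V'}^2 .
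\]
The choice $2\Lambda=C$ proves the claim.

(b) Put $m=\mu+\|v\|_V+\|\eta\|_0$. The first equation in \eqref{eq:diff} reads
\[
\partial_t\eta+\bar h\nabla\cdot v_m=f:=-\nabla\cdot\big((h-\bar h)v_m+\eta\tilde u_m\big),\qquad\|f\|_{-1/2}\le Cm\|e\|_{1/2}.
\]
Let $\cE_0=\|v\|_0^2+(g/\bar h)\|\eta\|_0^2$, the weighted quadratic part of the energy in Lemma~\ref{lem:skew}. The terms $g\nabla\eta$ and $\bar h\nabla\cdot v_m$ cancel in its derivative. Writing $\mathrm d_0$ for the time derivative at frozen $\tau$, we obtain
\[
\mathrm d_0\cE_0+c\|v\|_V^2\le Cm\|e\|_{1/2}^2+C\|R\|_{V'}^2 .
\]

To damp $\eta$ we add a cross term, as in \cite{SK}. Define $\varphi$ by $\hat\varphi=\mathrm i\xi(1+|\xi|)^{-2}\hat\eta$. It does not depend on $\zeta$, so $\|\varphi\|_{1/2}+\|\varphi\|_V\le C\|\eta\|_0$. Also $(\nabla\eta,\varphi)\ge\frac14\|\eta\|_0^2$, because $\hat\eta(0)=0$. From \eqref{eq:diff}, \eqref{eq:G} and Young's inequality,
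\[
\mathrm d_0(v,\varphi)+\tfrac g8\|\eta\|_0^2\le C\|v\|_V^2+Cm\|e\|_{1/2}^2+C\|R\|_{V'}^2 .
\]
For a small $\beta'>0$, the form $\cE=\cE_0+\beta'(v,\varphi)$ is equivalent to $\|e\|_0^2$ in each Fourier mode, and
\[
\dot\cE+c|\dot\tau|\big(\|e\|_{1/2}^2-\|e\|_0^2\big)+c\big(\|v\|_V^2+\|\eta\|_0^2\big)\le Cm\|e\|_{1/2}^2+C\|R\|_{V'}^2 .
\]
With $\Lambda=C/c$, the remaining nonlinear term is $Cm\|e\|_0^2\le C'(\mu+\|e\|_0)(\|v\|_V^2+\|\eta\|_0^2)$. It is absorbed when $\varepsilon_0$ is small.

A Fourier projection commutes with the weight and with the map $\eta\mapsto\varphi$, which proves the last assertion.
\end{proof}

\subsection{Uniform existence}

\begin{lemma}\label{lem:exist}
The multilayer system and \eqref{eq:ref} have solutions on a common interval $[0,T]$. For $\tau=\tau_1/2$ they satisfy $\|h-h_*\|_0\le\delta$ and
\begin{equation}\label{eq:apriori}
\sup_{t\le T}e^{2\gamma t}\big(\|h-h_*\|_0^2+\|u\|_0^2\big)+\int_0^Te^{2\gamma t}\big(\|h-h_*\|_0^2+\|u\|_V^2\big)\dd t\le C\varepsilon^2 .
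\end{equation}
In case (L), $0<T<\infty$ and $\gamma=0$. In case (G), $T=\infty$ and $\gamma>0$.
\end{lemma}
\begin{proof}
Take $(\tilde h,\tilde u)=(h_*,0)$, so that $\mu=0$ and $R=g\nabla(h_*+b)$. Project \eqref{eq:diff} and its initial data onto the modes $|\xi|\le M$. Together with the equation for $\tau$ and the condition $\tau(0)=\tau_1$, this is a system of ordinary differential equations.

In case (L), we have $\eta(0)=0$. Let $K^2=\|u_0\|_0^2+2$, evaluated at $\tau=\tau_1$, and let $\beta=1+K^2/\delta^2$. Lemma~\ref{lem:energy}(a) applies as long as $\cE\le K^2$ and $\tau\ge\tau_1/2$. With Young's inequality it gives
\[
\cE(t)+\frac c2\int_0^t\|v\|_V^2\dd s\le K^2-2+Ct .
\]
For $Ct\le1$ it follows that $\cE\le K^2-1$ and $\tau\ge\tau_1-\Lambda(t+C\sqrt t)$. Both conditions therefore persist up to a time $T$ that is independent of $M$ and of the vertical space.

In case (G), $R=0$ and $\eta$ has mean zero. Choose $\gamma>0$ such that $2\gamma\cE$ is at most half of the dissipation in Lemma~\ref{lem:energy}(b). Multiplication by $e^{2\gamma t}$ gives \eqref{eq:apriori} as long as $\|e\|_0\le\min(\varepsilon_0,\delta,1)$ and $\tau\ge\tau_1/2$. The Cauchy--Schwarz inequality then yields $\int_0^t|\dot\tau|\dd s\le C\varepsilon$. For small $\varepsilon$, both conditions persist for all time.

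For the multilayer system, we let $M\to\infty$ and use the Arzel\`a--Ascoli theorem. For \eqref{eq:ref}, we take the polynomial spaces and let $M,n\to\infty$. Each fixed Fourier--Legendre coefficient is equicontinuous in time, by the equation and \eqref{eq:apriori}. The tails are controlled by the weight in $\xi$ and by the $V$ norm in $\zeta$. Along a subsequence, $h$, $u$ and their horizontal derivatives thus converge strongly in $L^2_{\rm loc}$ in time, uniformly in $x$ and in $L^2$ in $\zeta$. The derivatives $\partial_\zeta u$ and the bottom values converge weakly. This suffices to pass to the limit in the weak form \eqref{eq:vel}, and the bounds are inherited by the limit.
\end{proof}

\subsection{Consistency and convergence}

Let $(h,u)$ now denote the solution of \eqref{eq:ref}, and set $[u]_j=\sum_\xi e^{\tau_1|\xi|/6}\|\hat u(\xi)\|_{H^j(0,1)}$. Parabolic regularity in $\zeta$ gives
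\begin{equation}\label{eq:reg}
\sup_{t\le T}e^{2\gamma t}[u]_1^2+\int_0^Te^{2\gamma t}[u]_2^2\dd t\le C\varepsilon^2,
\end{equation}
as we show in \ref{app:reg}. In particular, $(h,u)$ is a strong solution.

\begin{lemma}\label{lem:cons2}
The pair $(\tilde h,\tilde u)=(h,\Pi u)$ satisfies \eqref{eq:mass} exactly. For $\tau\le\tau_1/8$, it satisfies the multilayer equation \eqref{eq:vel} with a residual $R$ such that $\|R\|_{V'}\le C\ell[u]_2$. Moreover, $\|\tilde u\|_{1/2}+\|\tilde u\|_V\le C[u]_1$.
\end{lemma}
\begin{proof}
We have $\jump{\tilde u}_\alpha=\int_0^1\chi_\alpha\partial_\zeta u\dd\zeta$, where $\chi_\alpha$ is the hat function at $\zeta_\alpha$. Since $\int_0^1\chi_\alpha=d_\alpha$ and $\sum_\alpha\chi_\alpha\le1$, it follows that $|\tilde u|_V\le\|u\|_{H^1}$. This proves the last claim.

The projection preserves $u_m$ and the interface values of $\omega$. Test \eqref{eq:ref} with a layer function $\varphi$, integrate by parts in each layer, and use the boundary conditions. The result is
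\begin{align*}
\ip R\varphi={}&-\ip{(u-\tilde u)\cdot\nabla u}{\varphi}+\frac1h\ip{\partial_\zeta\omega\,(u-\tilde u)}{\varphi}+\frac1h\sum_{\alpha=1}^{N-1}\omega_\alpha\big(u(\zeta_\alpha)-\avg{\tilde u}_\alpha\big)\jump\varphi_\alpha\\
&+\frac{\nu}{h^2}\sum_{\alpha=1}^{N-1}\Big(\frac{\jump{\tilde u}_\alpha}{d_\alpha}-\partial_\zeta u(\zeta_\alpha)\Big)\jump\varphi_\alpha+\frac\kappa h\big(\tilde u_1-u(0)\big)\varphi_1 .
\end{align*}
The differences in the two sums are bounded by the integrals of $|\partial_\zeta u|$ and $|\partial_\zeta^2u|$, respectively, over the two adjacent layers. Hence
\begin{align*}
|u-\tilde u|_H^2+\sum_\alpha d_\alpha\big|u(\zeta_\alpha)-\avg{\tilde u}_\alpha\big|^2&\le C\ell^2\|u\|_{H^1}^2,\\
|\tilde u_1-u(0)|^2+\sum_\alpha d_\alpha\Big|\frac{\jump{\tilde u}_\alpha}{d_\alpha}-\partial_\zeta u(\zeta_\alpha)\Big|^2&\le C\ell^2\|u\|_{H^2}^2 .
\end{align*}
These bounds are linear in $u$, so they apply to each Fourier coefficient. The remaining factors $h^{-1}$, $h^{-2}$, $\nabla u$, $\omega$ and $\partial_\zeta\omega$ are controlled by \eqref{eq:apriori}. The claim follows from \eqref{eq:vert} and \eqref{eq:prod}.
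\end{proof}

\begin{theorem}\label{thm:viscous}
Let $\nu>0$ and $\kappa\ge0$. Let $h_0>0$ and $b$ be real analytic, and assume \eqref{eq:data}. Consider all choices of layers with $q^{-1}\le\ell_{\alpha+1}/\ell_\alpha\le q$.
\begin{itemize}
\item[(i)] There are $T,C>0$, independent of the layers, such that the solutions $(h^N,u^N)$ and $(h,u)$ of Lemma~\ref{lem:exist} exist on $[0,T]$ and
\[
|h^N-h|+\|u^N-u\|_{L^2(0,1)}\le C\ell\qquad\text{on }[0,T]\times\mathbb T^d .
\]
\item[(ii)] Suppose that $b$ is constant and $\kappa>0$. There are $\varepsilon_*,\gamma,C>0$, depending only on $g,\nu,\kappa,\bar h,\tau_0$ and $q$, such that for $\varepsilon_{\rm in}\le\varepsilon_*$ the solutions are global and
\[
|h^N-h|+\|u^N-u\|_{L^2(0,1)}\le C\varepsilon_{\rm in}\,\ell\,e^{-\gamma t}\qquad\text{on }[0,\infty)\times\mathbb T^d .
\]
\end{itemize}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:energy} to $e=(h^N-h,u^N-\Pi u)$, with $\tau(0)=\tau_1/8$. Here $e(0)=0$ and $\eta$ has mean zero. By \eqref{eq:apriori}, \eqref{eq:reg} and Lemma~\ref{lem:cons2}, the hypotheses hold with $\mu=C\varepsilon e^{-\gamma t}$. The same bounds give
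\[
\|e\|_0\le C\varepsilon,\qquad\int_0^Te^{2\gamma t}\big(\|v\|_V^2+\|\eta\|_0^2\big)\dd t\le C\varepsilon^2,\qquad\int_0^Te^{2\gamma t}\|R\|_{V'}^2\dd t\le C\varepsilon^2\ell^2 .
\]

For (i), use part (a) with $\beta=1$. The loss of radius is at most $\Lambda(T+C\sqrt T)$, which is less than $\tau_1/8$ after reducing $T$. Gronwall's lemma gives $\cE\le C\ell^2$.

For (ii), use part (b). The loss of radius is at most $C\varepsilon$, which is less than $\tau_1/8$ for small $\varepsilon$. Integration gives $e^{2\gamma t}\cE\le C\varepsilon^2\ell^2$.

In both cases, $\sup_x|e|_H\le C\|e\|_0$ and $|u-\Pi u|_H\le\ell\|u\|_{H^1}$, which concludes the proof.
\end{proof}

\begin{remark}
The order in Theorem~\ref{thm:viscous} cannot be improved in this norm. With equal layers, the distance from a nonconstant smooth profile to the layer functions is already of order $\ell$.
\end{remark}

\section{Examples}\label{sec:examples}

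In all examples $d=1$, $b=0$, and the layers are equal.

\subsection{Example 1: Order of accuracy}

Let $\nu=\kappa=0$, $h_0=1$ and $u_0=\zeta\sin x$. Both models satisfy $\partial_t^2h=\partial_x^2\big(h\ip uu+\frac g2h^2\big)$, and they have the same $h$ and $\partial_th$ at $t=0$. Furthermore,
\[
\ip uu-\ip{\Pi u}{\Pi u}=|u-\Pi u|_H^2=\tfrac1{12}\ell^2\sin^2x+O(t\ell^2),
\]
and this relation can be differentiated in $x$. With Theorem~\ref{thm:inviscid}, we obtain $\partial_t^2(h^N-h)=-\frac16\ell^2\cos2x+O(t\ell^2)$. Hence
\[
h^N-h=-\frac{t^2}{12N^2}\cos2x+O\Big(\frac{t^3}{N^2}\Big),
\]
so the rate in Theorem~\ref{thm:inviscid} is sharp.

\subsection{Example 2: Loss of hyperbolicity for four or more layers}

We compute the characteristic speeds $\lambda$ at a constant state $(h,U_1,\dots,U_N)$. They do not depend on $\nu$ or $\kappa$. Denote the perturbations by $h\eta$ and $v_\alpha$, and write $\omega_\alpha=h\,\partial_x\psi_\alpha$ with $\psi_0=\psi_N=0$. Eliminating $v_\alpha$ between the linearizations of \eqref{eq:layermass} and \eqref{eq:vel} gives
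\[
(U_\alpha^--\lambda)\psi_\alpha-(U_\alpha^+-\lambda)\psi_{\alpha-1}=\ell\eta\big(gh-(U_\alpha-\lambda)^2\big),
\]
where $U_\alpha^-=U_\alpha-\frac12\jump U_\alpha$ and $U_\alpha^+=U_\alpha+\frac12\jump U_{\alpha-1}$. For nonreal $\lambda$, this recursion has a nontrivial solution exactly when
\begin{equation}\label{eq:disp}
\sum_{\alpha=1}^N\big(gh-(U_\alpha-\lambda)^2\big)y_\alpha=0,\qquad y_\alpha=\prod_{\beta<\alpha}(U_\beta^--\lambda)\prod_{\beta>\alpha}(U_\beta^+-\lambda).
\end{equation}
Scale $U$ and $\lambda$ by a small factor. By Rouch\'e's theorem, each nonreal root of $Y(\lambda)=\sum_\alpha y_\alpha$ produces a nonreal characteristic speed for all sufficiently small multiples of $U$.

For $N=4$ and $U=(-2,-4,0,2)$, we find $Y=-4(\lambda^3+2\lambda^2-5\lambda+6)$. The cubic in parentheses has discriminant $-1644$.

For $N\ge5$, take $n_1$ layers with velocity $-2$, then one with velocity $0$, then $n_2$ with velocity $2$, where $|n_1-n_2|\le1$. Then
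\[
Y=(-2-\lambda)^{n_1-1}(2-\lambda)^{n_2-1}\big(N\lambda^2+4(n_2-n_1)\lambda+3(N-4)\big),
\]
and the quadratic factor has negative discriminant. Thus, for every $N\ge4$, the system fails to be hyperbolic at states arbitrarily close to rest.

\subsection{Example 3: A smooth shear layer}

Now let $U_\alpha$ be the layer averages of a fixed smooth profile $U(\zeta)$. Since $U_\alpha^--U_{\alpha+1}^+=-2\jump U_\alpha$, we have
\[
\frac{y_{\alpha+1}}{y_\alpha}=1-\frac{2\jump U_\alpha}{U_\alpha-\lambda}+O(\ell^2),\qquad\text{so}\qquad \frac{y_\alpha}{y_1}=\frac{(U(0)-\lambda)^2}{(U(\zeta_\alpha)-\lambda)^2}+O(\ell),
\]
locally uniformly for $\operatorname{Im}\lambda>0$. After normalization, \eqref{eq:disp} therefore converges to the classical relation $gh\int_0^1(U-\lambda)^{-2}\dd\zeta=1$.

For $U=\tanh(k(\zeta-\frac12))$, the integral tends to $(1+\lambda^2)/(1-\lambda^2)^2$ as $k\to\infty$, and this limit vanishes at $\lambda=\mathrm i$. By Hurwitz's theorem, the classical relation has a nonreal root for large $k$ and any small multiple of $U$. By the same theorem, \eqref{eq:disp} has roots converging to it as $N\to\infty$. The linearized inviscid multilayer system then has modes that grow like $e^{c|\xi|t}$, with $c>0$ independent of $N$. It is ill-posed in every Sobolev space and every nonanalytic Gevrey class, while Theorem~\ref{thm:inviscid} applies to analytic perturbations of this flow.

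\section{Conclusions}\label{sec:conclusions}

We proved that the multilayer system with mass exchange converges to the free-surface hydrostatic equations for analytic data. Without viscosity, the system is a moment model in the Gram basis. The identity of \cite{CEKW} holds for its tensors and helps confine their support. Bounds on these tensors lead to a uniform lifespan and to second-order convergence. With viscosity, the weighted energy and its dissipation give first-order convergence on unequal layers, and for all time near a flat lake at rest. The examples show that these results cover flows for which the multilayer system is not hyperbolic.

The theorems concern the centred interface velocity, which is the energy conserving choice. The upwind choice, also used in \cite{ABPS}, depends on the sign of $\omega$ and does not preserve analyticity, so it is not covered. We have not treated horizontal viscosity, dry states, or unequal layers in the inviscid case. For large data, the time of convergence may be shorter than the lifespan of the limit solution. These are natural directions for further work.

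\appendix
\section{Proof of Equation~\eqref{eq:reg}}\label{app:reg}

\begin{proof}
By \eqref{eq:apriori}, the Fourier series of $h$, $u$ and their horizontal derivatives converge absolutely for $|\operatorname{Im}x|\le\tau_1/4$. The weak form of \eqref{eq:ref} thus holds at each such complex point $x$. At that point $\operatorname{Re}h^{-2}\ge c$, and $h$, $h^{-1}$, $\partial_th$, $\|\omega\|_\infty$ and $|\nabla u|_H$ are bounded. Set
\[
\chi=\frac{\kappa h}{\nu}\Big(\zeta-\frac{\zeta^2}{2}\Big),\qquad y=e^{-\chi}u .
\]
Then $y$ is a weak solution of $\partial_ty-\nu h^{-2}\partial_\zeta^2y=f$ with homogeneous Neumann conditions, where
\[
|f|_H\le C\big(\|u\|_{H^1}+|\nabla(h+b)|\big).
\]
By \eqref{eq:apriori}, $\int_0^Te^{2\gamma t}\big(|f|_H^2+\|y\|_{H^1}^2\big)\dd t\le C\varepsilon^2$. The cosine coefficients satisfy $\dot y_n+\nu h^{-2}\pi^2n^2y_n=f_n$, and hence
\[
\frac{\mathrm d}{\mathrm dt}\big(n^2|y_n|^2\big)+cn^4|y_n|^2\le C|f_n|^2 .
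\]
Multiply by $e^{2\gamma t}$, integrate in time, sum over $n$, and use \eqref{eq:data}. This bounds $e^{\gamma t}y$, and therefore $e^{\gamma t}u$, by $C\varepsilon$ in $L^\infty_tH^1_\zeta\cap L^2_tH^2_\zeta$, uniformly in $x$.

Shifting the contour in the integral that defines $\hat u(\xi)$ bounds $e^{\gamma t}\hat u(\xi)$ in the same space by $C\varepsilon e^{-\tau_1|\xi|/4}$. Summation over $\xi$ gives \eqref{eq:reg}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{KT} J. Kowalski, M. Torrilhon, Moment approximations and model cascades for shallow flow, Commun. Comput. Phys. 25 (2019) 669--702.
\bibitem{ABPS} E. Audusse, M.-O. Bristeau, B. Perthame, J. Sainte-Marie, A multilayer Saint-Venant system with mass exchanges for shallow water flows. Derivation and numerical validation, ESAIM: M2AN 45 (2011) 169--200.
\bibitem{FKC} E.D. Fern\'andez-Nieto, E.H. Kon\'e, T. Chac\'on Rebollo, A multilayer method for the hydrostatic Navier--Stokes equations: a particular weak solution, J. Sci. Comput. 60 (2014) 408--437.
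\bibitem{BGDS} M.-O. Bristeau, C. Guichard, B. Di Martino, J. Sainte-Marie, Layer-averaged Euler and Navier--Stokes equations, arXiv:1509.06218.
\bibitem{Allgeyer} S. Allgeyer, M.-O. Bristeau, D. Froger, R. Hamouda, et al., Numerical approximation of the 3d hydrostatic Navier--Stokes system with free surface, arXiv:1709.06267.
\bibitem{Garres} J. Garres-D\'iaz, C. Escalante, T. Morales de Luna, M.J. Castro D\'iaz, A general vertical decomposition of Euler equations: multilayer-moment models, Appl. Numer. Math. 183 (2023) 236--262.
\bibitem{AAGP} N. Aguillon, E. Audusse, E. Godlewski, M. Parisot, Analysis of the Riemann problem for a shallow water model with two velocities, SIAM J. Math. Anal. 50 (2018).
\bibitem{DHP} B. Di Martino, B. Haspot, Y. Penel, Global stability of weak solutions for a multilayer Saint-Venant model with interactions between the layers, Nonlinear Anal. 163 (2017).
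\bibitem{Adim} M. Adim, Approximating a continuously stratified hydrostatic system by the multi-layer shallow water system, preprint (2023).
\bibitem{DEGGS} B. Di Martino, C. El Hassanieh, E. Godlewski, J. Guillod, J. Sainte-Marie, Hyperbolicity of a semi-Lagrangian formulation of the hydrostatic free-surface Euler system, arXiv:2308.15083.
\bibitem{Renardy} M. Renardy, Ill-posedness of the hydrostatic Euler and Navier--Stokes equations, Arch. Ration. Mech. Anal. 194 (2009) 877--886.
\bibitem{KTVZ} I. Kukavica, R. Temam, V. Vicol, M. Ziane, Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain, J. Differential Equations 250 (2011) 1719--1746.
\bibitem{IKZ} M. Ignatova, I. Kukavica, M. Ziane, Local existence of solutions to the free boundary value problem for the primitive equations of the ocean, J. Math. Phys. 53 (2012) 103101.
\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, On the hydrostatic approximation of the Navier--Stokes equations in a thin strip, Adv. Math. 372 (2020) 107293.
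\bibitem{CEKW} J. Careaga, P. Ersing, J. Koellermeier, A.R. Winters, Entropy analysis and entropy stable DG methods for the 1D shallow water moment equations, arXiv:2602.06513.
\bibitem{Chemin} J.-Y. Chemin, Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray, S\'emin. Congr. 9, Soc. Math. France, 2004, 99--123.
\bibitem{NSU} A.F. Nikiforov, S.K. Suslov, V.B. Uvarov, Classical Orthogonal Polynomials of a Discrete Variable, Springer, 1991.
\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977) 629--633.
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985) 249--275.
\end{thebibliography}
\end{document}
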